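\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\beq{ \begin{equation} }
\def\eeq{ \end{equation} }
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\FF{\mathcal{F}}

\begin{document}

\title{Local Survival of the Contact Process\\ on Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contact process on a homogeneous tree has critical values $\lambda_1<\lambda_2$ for global and local survival, and its behavior between and above them is well understood. We develop the corresponding theory for every supercritical Galton-Watson tree with finite mean. Global and local survival are decided by the first and second moments of the probability that a vertex is ever infected. Local survival implies complete convergence, and in the intermediate phase the limit set has at most half the dimension of the boundary. Our main result is the formula $\lambda_2=\max\{\lambda_1,\lambda_G\}$, where $\lambda_G$ is the point at which the expected time the root is infected, averaged over trees of height $n$, starts to grow faster than linearly in $n$. Thus there is an intermediate phase if and only if $\lambda_G>\lambda_1$. As an application we show that this phase can be absent even when the degrees are bounded and every vertex has at least two children.
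\end{abstract}

\section{Introduction}

In the contact process on a graph, each infected vertex recovers at rate 1 and infects each of its neighbors at rate $\lambda$. Write $\xi^A_t$ for the set of infected vertices at time $t$ when $\xi^A_0=A$, and $\xi^0_t$ when only the root 0 is infected initially. The process {\it survives} if with positive probability $\xi^0_t\neq\emptyset$ for all $t$. It {\it survives locally} if with positive probability $0\in\xi^0_t$ at arbitrarily large times. The corresponding critical values are $\lambda_1\le\lambda_2$.

On homogeneous trees of degree at least three, $\lambda_1<\lambda_2$ by results of Pemantle (1992), Liggett (1996), and Stacey (1996). Zhang (1996) proved complete convergence above $\lambda_2$, and Salzano and Schonmann (1998) found a simpler proof. Lalley and Sellke (1998) showed that in the intermediate phase the infection accumulates on a subset of the boundary of at most half the full dimension. For periodic trees, Jiang et al.~(2018), Huang and Durrett (2020b), and Fernley (2026) have studied the size of $\lambda_2$, and Huang (2019) proved that $\lambda_1<\lambda_2$.

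Much less is known for Galton-Watson trees. Huang and Durrett (2020a) showed that $\lambda_2=0$ if the offspring distribution has no exponential moment, and Bhamidi, Nam, Nguyen, and Sly (2021) showed that $\lambda_1>0$ if it has one. Nam, Nguyen, and Sly (2022) found the asymptotics of $\lambda_1$ for concentrated distributions with large mean. Huang (2019) proved that there is no survival at $\lambda_1$ and no local survival at $\lambda_2$. She left open whether $\lambda_1<\lambda_2$, which is known for some offspring distributions, see Pemantle and Stacey (2001) and Su (2014). The obstacle is that the arguments for homogeneous and periodic trees use submultiplicative bounds that hold uniformly in the starting vertex. A Galton-Watson tree can contain rare regions that hold the infection for an arbitrarily long time, and then no such bounds are available. Our general results will use only supermultiplicativity.

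Throughout, $T$ is a Galton-Watson tree whose offspring distribution has mean $m\in(1,\infty)$. We write $|v|$ for the generation of $v$, $T_v$ for the tree formed by $v$ and its descendants, and $T[n]$ for the tree formed by generations $0,\ldots,n$. The law of the process on a given tree is $P_T$, while $P$ and $E$ also average over $T$. Survival and local survival refer to $P$. This gives the same critical values as $P_T$ for almost every infinite $T$, see Pemantle (1992).

\subsection{First and second moments}

Let $u(v)=P_T(v\in\xi^0_t\hbox{ for some }t)$, and for $s>0$ let
$$
a_n(s)=E\sum_{|v|=n}u(v)^s \qquad\qquad \phi(s)=\sup_{n\ge1}\frac1n\log a_n(s).
$$

\begin{theorem}\label{moments}
The process survives if and only if $\phi(1)>0$. It survives locally if and only if $\phi(2)>0$.
\end{theorem}

\noindent
If every vertex has $d$ children then $u(v)$ decays like $\beta^{|v|}$ for some $\beta$, and the two conditions become the familiar $\beta>1/d$ and $\beta>1/\sqrt d$. Both conditions are open in $\lambda$, so Theorem \ref{moments} contains Huang's results on the behavior at $\lambda_1$ and $\lambda_2$.

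On general trees local survival does not imply complete convergence, see Salzano and Schonmann (1997). On Galton-Watson trees it does. Let $\theta_T(A)=P_T(\xi^A_t\ne\emptyset\hbox{ for all }t)$.

\begin{theorem}\label{cc}
If the process survives locally, then for almost every $T$ and all finite $A,B\subset T$,
$$
\lim_{t\to\infty}P_T(\xi^A_t\cap B\neq\emptyset)=\theta_T(A)\,\theta_T(B).
$$
\end{theorem}

\noindent
By duality this says that $\xi^A_t$ converges in distribution to $(1-\theta_T(A))\delta_\emptyset+\theta_T(A)\bar\nu_T$, where $\bar\nu_T$ is the upper invariant measure.

Give the boundary of $T$ the metric in which two rays that separate after generation $n$ are at distance $e^{-n}$. When $T$ is infinite, the boundary has Hausdorff dimension $\log m$. The {\it limit set} $\Lambda$ consists of the rays on which every vertex is infected at some time.

\begin{theorem}\label{dim}
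Almost surely on the event of survival, $\dim\Lambda=\phi(1)$. If the process survives locally this equals $\log m$. Otherwise it is at most $\frac12\log m$.
\end{theorem}

\subsection{When is there an intermediate phase?}

Consider the contact process on the finite tree $T[n]$, started from the root, and let
$$
G_n=\int_0^\infty P\bigl(0\in\xi^0_t\hbox{ in the process on }T[n]\bigr)\,dt
$$
be the expected time the root is infected, averaged over trees. Define
$$
\lambda_G=\sup\{\lambda: G_n=O(n)\hbox{ as }n\to\infty\}.
$$
The average $G_n$ can be huge because of trees that almost never occur, even when the process dies out. So one might not expect it to say anything about local survival. Our main result shows that, once the process survives, it settles the matter.

\begin{theorem}\label{green}
Suppose $\lambda>\lambda_1$. If the process does not survive locally then $G_n\le Cn$ for all $n\ge1$. If it does, then $G_n\ge cn^2$. Here $c,C\in(0,\infty)$ depend on $\lambda$ and the offspring distribution. Consequently
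$$
\lambda_2=\max\{\lambda_1,\lambda_G\},
$$
and $\lambda_1<\lambda_2$ if and only if $\lambda_G>\lambda_1$.
\end{theorem}

\noindent
The idea is an exchange rate. If a vertex is infected for a total time $L$, it gets about $L$ chances to infect its descendants. When $\lambda>\lambda_1$ these chances suffice to reach about $L^{1+\delta}$ of them, each with probability of order one. Long local times therefore make $a_n(2)$ large, whereas without local survival $a_n(2)\le1$ for every $n$.

\subsection{Trees with one phase transition}

Pemantle (1992) conjectured that there is an intermediate phase on every tree with strongly exponential growth, unless the critical values are 0. Pemantle and Stacey (2001) disproved this with a specially constructed tree. Theorem \ref{green} lets us show that Galton-Watson trees of bounded degree also give counterexamples.

\begin{theorem}\label{one}
Let $\nu$ be a distribution on $\{0,\ldots,k\}$ with mean larger than 1. There is an $a>0$ so that if $D$ is large and $e^{-2aD}\le q\le e^{-aD}$, then the offspring distribution $(1-q)\nu+q\delta_D$ has
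$$
\lambda_G<\lambda_1=\lambda_2\qquad\hbox{and}\qquad\lambda_1>0.
$$
\end{theorem}

\noindent
For example, let each vertex have $D$ children with probability $q$ and two children otherwise. The tree is nonamenable and has bounded degree. There are two phase transitions when $q=0$ and when $q=1$, but only one for a range of $q$ in between. At that transition the limit set jumps from the empty set to the whole boundary.

Theorem \ref{green} is an exact criterion but not an explicit one, and it does not decide every example. In particular, we do not know which case occurs for the Poisson distribution with mean close to 1.

Section 2 contains the proof of Theorem \ref{moments}, and Section 3 those of Theorems \ref{cc} and \ref{dim}. Theorem \ref{green} is proved in Section 4 and Theorem \ref{one} in Section 5.

\section{Proof of Theorem \ref{moments}}\label{sec:moments}

We construct all processes from the graphical representation, with recovery marks at rate 1 and infection arrows at rate $\lambda$, see Liggett (1999). Vertices carry their Ulam-Harris labels, so $T$ is an increasing function of independent offspring numbers. Self-duality says that if $\hat\xi$ is an independent copy of the process on the same tree, then
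\beq\label{dual}
P_T(\xi^A_{r+t}\cap B\ne\emptyset)=P_T(\xi^A_r\cap\hat\xi^B_t\neq\emptyset).
\eeq
If $x$ is infected, and $y$ is $x$ or a neighbor of $x$, then $y$ is infected one unit of time later with probability at least
$$
c_\lambda=e^{-2}(1-e^{-\lambda}).
$$
The expected number of vertices infected by time $t$ is at most $\sum_n(m\lambda t)^n/n!<\infty$. Since the process dies out on finite sets, it follows that almost surely $\xi^0_t\neq\emptyset$ for all $t$ if and only if infinitely many vertices are infected.

The first step is to replace $u(v)$ by a quantity that involves a fixed time and finitely many generations. For $|v|=N$, let $p_{N,t}(v)$ be the $P_T$ probability that the process on $T[N]$, started from the root, has $v$ infected at time $t$.

\begin{lemma}\label{finite}
If $\gamma<\phi(s)$ then there are integers $N,t\ge1$ so that
$$
E\sum_{|v|=N}p_{N,t}(v)^s>e^{\gamma N}.
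$$
\end{lemma}

\begin{proof}
Pick $n$ with $a_n(s)>e^{\gamma n}$. For $|v|=n\le R$, let $u_R(v)$ be the probability that the process on $T[R]$ infects $v$ by time $R$. By monotone convergence we can fix an integer $R$ with
$$
b\equiv E\sum_{|v|=n}u_R(v)^s>e^{\gamma n}.
$$
Suppose $|w|=Mn$, and let $v_j$ be the ancestor of $w$ in generation $jn$. Let $\pi(w)$ be the product over $1\le j\le M$ of $u_R(v_j)$, where the $j$th factor is computed in $T_{v_{j-1}}$. That factor concerns the first infection of $v_j$, so it does not depend on $T_{v_j}$. Hence $E\sum_w\pi(w)^s=b^M$.

Let $N=Mn+R$. By the strong Markov property and monotonicity, the process on $T[N]$ infects $w$ by time $MR$ with probability at least $\pi(w)$. Now wait for the next integer time and take $R$ more steps. If $z$ is a descendant of $w$ in generation $N$ and $J=(M+1)R+1$, we get
$$
\sum_{t=1}^Jp_{N,t}(z)\ge c_\lambda^{R+1}\pi(w),\qquad\hbox{so}\qquad
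\sum_{t=1}^Jp_{N,t}(z)^s\ge\bigl(c_\lambda^{R+1}\pi(w)/J\bigr)^s.
$$
Summing over $z$ and taking expectations, we see that for some $t\le J$
$$
E\sum_{|z|=N}p_{N,t}(z)^s\ge m^Rc_\lambda^{(R+1)s}J^{-s-1}b^M.
$$
The right-hand side exceeds $e^{\gamma N}$ when $M$ is large.
\end{proof}

\mn
{\bf Two branching processes.} Fix $N$ and $t$, and let $\XX_0=\{0\}$. For each $v\in\XX_j$, start a process from $v$ at time $jt$ and restrict it to the first $N$ generations of $T_v$. Put in $\XX_{j+1}$ the vertices $N$ generations below $v$ that this process has infected at time $(j+1)t$. Define $\hat\XX_j$ in the same way from the independent copy, and let $\YY_j=\XX_j\cap\hat\XX_j$. Under $P$, both $\XX_j$ and $\YY_j$ are Galton-Watson processes. Their means are
$$
E\sum_{|v|=N}p_{N,t}(v)\qquad\hbox{and}\qquad E\sum_{|v|=N}p_{N,t}(v)^2.
$$
We have $\XX_j\subset\xi^0_{jt}$, and \eqref{dual} gives
\beq\label{outback}
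P_T\bigl(0\in\xi^0_{2jt}\hbox{ in the process on }T[jN]\bigr)\ge P_T(\YY_j\ne\emptyset).
\eeq
This is a version for random trees of the out-and-back constructions of Lalley and Sellke (1998) and Salzano and Schonmann (1998).

\begin{lemma}\label{01}
Consider a measurable property that the trajectory of $\xi^0$ has with positive probability. Almost surely on the event of survival, there is a vertex $v$ such that the process on $T_v$, started from $v$ when $v$ is first infected, has this property.
\end{lemma}

\begin{proof}
Let $c>0$ be the probability of the property and $F$ the event that such a $v$ exists. Let $\FF_t$ be generated by the marks, the arrows, and the trajectory of $\xi^0$ up to time $t$. Then $F\in\FF_\infty$. Let $\sigma_j\uparrow\infty$ be the times at which a vertex is infected for the first time, with $\sigma_j=\infty$ if there are fewer than $j$ of them. The subtree of the vertex infected at time $\sigma_j$ is a Galton-Watson tree independent of $\FF_{\sigma_j}$. Thus $P(F|\FF_{\sigma_j})\ge c$ on $\{\sigma_j<\infty\}$, and the result follows from L\'evy's 0-1 law.
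\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
If $\phi(1)>0$ then by Lemma \ref{finite} we can make $\XX_j$ supercritical, so the process survives.

Conversely, suppose that it survives. Let $Z_n$ be the number of vertices in generation $n$ that are ever infected, so $EZ_n=a_n(1)$. For any $K$, with positive probability $K$ vertices in the same generation are infected at time 1 and each of them starts a surviving process in its own subtree. So $\liminf Z_n\ge K$ with positive probability. By Lemma \ref{01}, $Z_n\to\infty$ almost surely on the event of survival, and Fatou's lemma gives $a_n(1)\to\infty$.

If $\phi(2)>0$ then we can make $\YY_j$ supercritical. Let
$$
y(T)=P_T(\YY_j\neq\emptyset\hbox{ for all }j),
$$
so that $Ey(T)>0$. By \eqref{outback}, and since the root stays infected for time $2t$ with probability $e^{-2t}$,
\beq\label{liminf}
\inf_{r\ge0}P_T(0\in\xi^0_r)\ge e^{-2t}y(T).
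\eeq
This implies local survival.

Conversely, let $\rho(T)$ be the $P_T$ probability that the root is infected at arbitrarily large times. On that event every vertex is eventually infected, so $u(v)\ge\rho(T)$ for all $v$. If $\rho(T)>0$ then $T$ is infinite, and almost surely its generation sizes tend to $\infty$. So local survival implies $a_n(2)\to\infty$, again by Fatou's lemma.
\end{proof}

\section{Proofs of Theorems \ref{cc} and \ref{dim}}

\begin{proof}[Proof of Theorem \ref{cc}]
We verify the two conditions in the criterion of Salzano and Schonmann (1997). Since our degrees may be unbounded, we also give the short argument that they suffice. We may suppose $T$ is infinite.

\mn
{\bf Step 1.} By Lemma \ref{01}, almost surely on the event of survival some vertex is infected at arbitrarily large times. For almost every $T$ the same is true starting from any vertex $x$, because $P_T(\xi^0_1=\{x\})>0$. By additivity it is true starting from any finite set. If some vertex is infected at arbitrarily large times, then almost surely each $T[n]$ is completely infected at some time.

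\mn
{\bf Step 2.} Theorem \ref{moments} gives $\phi(2)>0$. By \eqref{liminf} there is a $\delta>0$ such that with positive probability $\inf_rP_T(0\in\xi^0_r)\ge\delta$. Let $M_n$ be the number of vertices $v$ in generation $n$ for which $T_v$ has this property. Then $\limsup M_n=\infty$ for almost every infinite $T$. The processes on disjoint subtrees are independent, so for all $r$
\beq\label{ball}
P_T\bigl(\xi^{T[n]}_r\cap T[n]\ne\emptyset\bigr)\ge1-(1-\delta)^{M_n}.
\eeq

\mn
{\bf Step 3.} Let $\ep>0$ and pick $n$ so that the right-hand side of \eqref{ball} is at least $1-\ep$. By Step 1 there is an $L$ such that $\xi^A$ covers $T[n]$ at some time $\le L$ with probability at least $\theta_T(A)-\ep$, and likewise for $B$. Let $t>2L$. Run the process from $A$ forward from time 0 and the dual process from $B$ backward from time $t$, and stop each when it first covers $T[n]$. If both stop within time $L$, then the graphical representation between the two stopping times is fresh, and we can apply \eqref{ball} to it. Letting $\ep\to0$ gives
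$$
\liminf_{t\to\infty}P_T(\xi^A_t\cap B\ne\emptyset)\ge\theta_T(A)\theta_T(B).
$$
By \eqref{dual}, $P_T(\xi^A_t\cap B\ne\emptyset)\le P_T(\xi^A_{t/2}\ne\emptyset)P_T(\xi^B_{t/2}\ne\emptyset)$, which gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Suppose the process survives, so $\phi(1)>0$. The set $\Lambda$ is covered by $Z_n$ sets of diameter at most $e^{-n}$, and $EZ_n\le e^{n\phi(1)}$. Hence $\dim\Lambda\le\phi(1)$ almost surely.

Let $0<\gamma<\phi(1)$. By Lemma \ref{finite} we can arrange that $\XX_j$ has mean larger than $e^{\gamma N}$. On non-extinction, the boundary of a Galton-Watson tree with mean $b$ has dimension $\log b$, see Hawkes (1981) and Lyons (1990). One generation of $\XX_j$ is $N$ generations of $T$, so $\dim\Lambda\ge\gamma$ with positive probability. By Lemma \ref{01} this holds almost surely on the event of survival.

If the process survives locally, Step 1 above shows that $\Lambda$ is the whole boundary on the event of survival. If it does not, then $a_n(2)\le1$ by Theorem \ref{moments}, and the Cauchy-Schwarz inequality gives $a_n(1)^2\le m^na_n(2)\le m^n$.
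\end{proof}

\section{Proof of Theorem \ref{green}}

\subsection{Upper bound}

We begin with the exchange rate mentioned in the introduction.

\begin{lemma}\label{rate}
Suppose the process survives. There are integers $N,t,\kappa\ge1$ with the following property. Let $W_j(T)$ be the number of vertices in generation $jN$ that $\xi^0$ infects by time $jt$ with $P_T$ probability at least $e^{-\kappa j}$. Then $EW_j(T)\ge e^{(\kappa+1)j}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By Theorem \ref{moments} and Lemma \ref{finite}, we can choose $N_0$ and $t_0$ so that $\XX_j$ has mean $b>1$. Let $N=MN_0$ and $t=Mt_0$. For $|w|=N$ let $\pi(w)=P_T(w\in\XX_M)$. This depends only on $T[N]$, and $E\sum_w\pi(w)=b^M$. The vertices with $\pi(w)\le m^{-N}$ contribute at most 1 to this expectation. Divide the others into the classes
$$
\mathcal{C}_\kappa=\{w: e^{-\kappa}<\pi(w)\le e^{-\kappa+1}\},\qquad 1\le\kappa\le N\log m+1.
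$$
The number of classes is $O(M)$. So if $M$ is large, some class contributes at least $e^2$, and then $E|\mathcal{C}_\kappa|\ge e^{\kappa+1}$. Repeat the selection in the subtrees rooted at the selected vertices. After $j$ rounds the expected number of selected vertices is at least $e^{(\kappa+1)j}$. By the Markov property, each is infected at time $jt$ with probability at least $e^{-\kappa j}$.
\end{proof}

Let $L_v$ be the number of integers $i\ge0$ such that $v\in\xi^0_r$ for some $r\in[i,i+1)$. The event that $L_v$ is large may have tiny probability, so it is important that the next bound involves no additive error.

\begin{lemma}\label{tries}
Let $J,r\ge1$ be integers. If the process started from $v$ infects $w\neq v$ by time $r$ with $P_T$ probability at least $1/J$, then
$$
u(w)\ge\frac12P_T\bigl(L_v\ge J(r+1)\bigr).
$$
\end{lemma}

\begin{proof}
Let $\tau_1$ be the first time $v$ is infected, and let $\tau_{i+1}$ be the first time $\ge\tau_i+r$ at which $v$ is infected. If $L_v\ge J(r+1)$ then $\tau_J<\infty$. Let $\sigma$ be the first time $w$ is infected. The events $\{\tau_i<\sigma\le\tau_i+r\}$ are disjoint and imply $\sigma<\infty$. For $i\le J$, the strong Markov property and monotonicity give
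$$
P_T(\tau_i<\sigma\le\tau_i+r)\ge\frac1JP_T(\tau_i<\sigma)\ge\frac1J\bigl(P_T(\tau_J<\infty)-u(w)\bigr).
$$
Summing over $i\le J$ gives $u(w)\ge P_T(\tau_J<\infty)-u(w)$.
\end{proof}

Suppose now that the process survives, but not locally. Then $a_n(2)\le1$ for all $n\ge0$ by Theorem \ref{moments}. Take $N,t,\kappa$ from Lemma \ref{rate} and let
$$
K_j=\lceil e^{\kappa j}\rceil(jt+1).
$$
If $w$ is one of the vertices counted by $W_j(T_v)$, then Lemma \ref{tries} gives $u(w)\ge P_T(L_v\ge K_j)/2$. So for all $i\ge0$ and $j\ge1$,
$$
1\ge a_{i+jN}(2)\ge\frac14E\sum_{|v|=i}P_T(L_v\ge K_j)^2\,W_j(T_v).
$$
Fix the label $v$ and condition on the offspring numbers outside $T_v$. Both $P_T(L_v\ge K_j)$ and $W_j(T_v)$ are increasing functions of the remaining offspring numbers, which are independent. Harris' inequality and Lemma \ref{rate} now give
\beq\label{key}
E\sum_{|v|=i}P_T(L_v\ge K_j)^2\le4e^{-(\kappa+1)j}.
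\eeq

Let $\hat L_v$ be the analogue of $L_v$ for the independent copy. The total time during which $v\in\xi^0_r\cap\hat\xi^0_r$ is at most $\min\{L_v,\hat L_v\}$, so
$$
\int_0^\infty P_T(v\in\xi^0_r)^2\,dr\le\sum_{l\ge1}P_T(L_v\ge l)^2
\le K_1u(v)^2+\sum_{j\ge1}K_{j+1}P_T(L_v\ge K_j)^2.
$$
Using $a_i(2)\le1$ and \eqref{key},
\beq\label{level}
E\sum_{|v|=i}\int_0^\infty P_T(v\in\xi^0_r)^2\,dr\le K_1+4\sum_{j\ge1}K_{j+1}e^{-(\kappa+1)j}\equiv C_0.
\eeq
The sum converges because $K_{j+1}=O(je^{\kappa j})$, and $C_0$ does not depend on $i$. Applying \eqref{dual} on $T[n]$, and using the fact that the process on $T[n]$ is contained in the process on $T$, we have
$$
P_T\bigl(0\in\xi^0_{2r}\hbox{ in the process on }T[n]\bigr)\le\sum_{|v|\le n}P_T(v\in\xi^0_r)^2.
$$
Integrating and using \eqref{level} gives $G_n\le2C_0(n+1)$.

\subsection{Lower bound}

Suppose the process survives locally, and choose $N,t$ so that $\YY_j$ is supercritical. There are $\delta\in(0,1)$ and $\beta>1$ such that $Ey(T)\ge\delta$, and $P(|\YY_j|\ge\beta^j)\ge\delta$ for large $j$. Pick $\ep>0$ with $\delta^\ep\beta\ge1$, and let $h=\lfloor\ep j\rfloor$.

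Any integer $0\le l\le hj$ is a sum of $h$ integers between 0 and $j$. So \eqref{outback}, the Markov property, and Jensen's inequality imply
\beq\label{wait}
P\bigl(0\in\xi^0_{2lt}\hbox{ in the process on }T[jN]\bigr)\ge E[y(T)^h]\ge\delta^h\ge\beta^{-j}.
\eeq
Now consider the process on $T[2jN]$ during $[0,2jt+2lt]$. Construct $\XX_j$ from the first $jt$ units of time and $\hat\XX_j$ from the time reversal of the last $jt$ units. The root is infected at the final time if some $v\in\YY_j$ is connected to itself, inside $T_v$, across the middle interval of length $2lt$. Given $\YY_j$, these events are independent and satisfy the bound \eqref{wait}. So the root is infected at time $2jt+2lt$ with probability at least $\delta(1-e^{-1})$. It then stays infected for one more unit of time with probability $e^{-1}$. Summing over $l$ gives
$$
G_{2jN}\ge e^{-1}(1-e^{-1})\delta hj
$$
for large $j$. Since $G_n$ is nondecreasing and at least 1, it follows that $G_n\ge cn^2$.

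This lower bound shows that $\lambda_G\le\lambda_2$. If $\lambda_1<\lambda_2$, the upper bound shows that $\lambda_G\ge\lambda_2$. In either case $\lambda_2=\max\{\lambda_1,\lambda_G\}$, and the proof of Theorem \ref{green} is complete.

\section{Proof of Theorem \ref{one}}

We will find a $\lambda$ at which the process dies out, although $G_n$ grows exponentially. The growth comes from strings of vertices with $D$ children. Such strings also govern the subcritical extinction time on random graphs, see Nguyen and Sly (2022). To prove extinction when first moments blow up, we use a small fractional moment, in the spirit of Lyons and Pemantle (1992).

\subsection{Strings of stars}

Let $H_n$ be the tree in which $v_1=0,v_2,\ldots,v_n$ each have $D$ children, $v_{i+1}$ is the first child of $v_i$, and there are no other vertices. Star $i$ consists of $v_i$ and its last $D-1$ children, which we call its leaves. A star is {\it active} if at least $\lambda D/100$ of its leaves are infected. In this subsection $\lambda\le1$ is fixed, $D$ is large depending on $\lambda$, and $c,c_0,c_1\in(0,1)$ are absolute constants. The first estimate is of a standard type, see for example Chatterjee and Durrett (2009).

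\begin{lemma}\label{block}
Suppose $|i-j|\le1$ and star $i$ is active at time 0. In the process restricted to stars $i$ and $j$, star $j$ is active at time $D$ with probability at least $1-\delta$, where $\delta=e^{-c_1\lambda^2D}$.
\end{lemma}

\begin{proof}
We first show that an active star is still active at time 1, except with probability $e^{-c\lambda^2D}$. Except with probability $e^{-c\lambda D}$, at least $\lambda D/400$ of the infected leaves, and at least $D/4$ of all the leaves, have no recovery mark in $[0,1]$. The former infect the center at rate at least $\lambda^2D/400$. The number of times the center becomes infected is at most one more than the number of its recovery marks. So by Poisson tail bounds, these leaves keep the center infected for at least half of $[0,1]$, except with probability $e^{-c\lambda^2D}$. Given this, each leaf without marks receives the infection independently with probability at least $1-e^{-\lambda/2}\ge\lambda/3$. The claim now follows from a binomial tail bound.

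Next, if star $i$ is active and $|i-j|=1$, then star $j$ is active at time 1 with probability at least $c\lambda^2$. Indeed, with probability at least $c\lambda^2$ a given infected leaf infects $v_i$ during $[0,1/4]$, $v_i$ infects $v_j$ during $[1/4,1/2]$, and none of these three vertices has a mark in $[0,1]$. Then $v_j$ activates its star by time 1 with probability at least $1/2$.

Applying the two estimates at times $0,1,\ldots,D-1$, we see that the probability of failure is at most $2De^{-c\lambda^2D}+(1-c\lambda^2)^D\le e^{-c_1\lambda^2D}$.
\end{proof}

\begin{lemma}\label{string}
If $D$ is large then, for all $n$, the process on $H_n$ has
$$
\int_0^\infty P(0\in\xi^0_t)\,dt\ge\frac{c_\lambda^{2n}\,e^{c_0\lambda^2Dn}}{8(nD+1)^2}.
$$
\end{lemma}

\begin{proof}
Start with every vertex infected and let $\tau$ be the extinction time. We estimate $\tau$ by a contour argument, as in Durrett (1984). Call the sites $(i,0)$, $1\le i\le n$, {\it wet}. Suppose $(i,r)$ is wet for some $i$ with $|i-j|\le1$. We then call $(j,r+1)$ wet if star $j$ is active at time $(r+1)D$, and {\it bad} if it is not. Sites in the same row at distance at least 3 involve disjoint stars. So by Lemma \ref{block} and the Markov property, any $l$ given sites are all bad with probability at most $\delta^{l/3}$.

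Suppose row $R$ has no wet site. Place a closed unit square at each wet site. The upper boundary of the union of these squares contains a path of distinct unit segments that crosses the strip from left to right and starts at one of at most $R+1$ heights. Each segment has a wet square on its right and a square that is not wet on its left. Let $l\ge n$ be the length of the path and $h$ its number of rightward segments.

The site above each rightward segment is bad. For each pair of consecutive vertical segments, the higher of the two sites on the left of the path is bad. There are at most $2h$ horizontal segments, so there are at least $l-4h-1$ such pairs, and a site arises from at most two pairs. The path therefore determines at least $\max\{h,(l-4h-1)/2\}\ge l/12$ bad sites. When $\delta$ is small, it follows that
$$
P(\tau\le RD)\le(R+1)\sum_{l\ge n}3^l\delta^{l/36}\le(R+1)\delta^{n/40}.
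$$
Taking $R+1=\lfloor\delta^{-n/40}/2\rfloor$ gives $E\tau\ge e^{c_0\lambda^2Dn}/8$ with $c_0=c_1/40$.

By additivity, $E\tau\le\sum_{x,y}\int_0^\infty P(y\in\xi^x_t)\,dt$. There are $nD+1$ vertices, all within distance $n$ of the root, so $P(0\in\xi^0_{t+2n})\ge c_\lambda^{2n}P(y\in\xi^x_t)$ for all $x,y$. The result follows.
\end{proof}

\subsection{Extinction}

Let $H$ be a finite rooted tree. Following Bhamidi et al.~(2021), consider the contact process on $H$ in which the root is also infected at rate $\lambda$ by a permanently infected parent. Let $S(H)$ be the expected time to reach $\emptyset$ when only the root is infected, and let $\pi_H$ be the stationary distribution. Then
$$
\pi_H(\emptyset)=\frac1{1+\lambda S(H)}.
$$
Their Lemma 3.3 says that if $H_i'$ are the subtrees rooted at the children of the root, then
\beq\label{bnns}
S(H)\le\prod_i\bigl(1+\lambda S(H_i')\bigr).
\eeq
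At a vertex with $D$ children this bound is of order $e^{\lambda D}$. To match Lemma \ref{string} we need $e^{O(\lambda^2D)}$, so these vertices require a different argument.

Note that $k\ge2$. Suppose $\lambda\le1/(8k)$, and let
$$
S_0=1+4k\lambda,\qquad\Delta(H)=(S(H)-S_0)^+,\qquad\ell=\log(1/\lambda).
$$
Start the process on $H$ with distribution $\pi_H$, and allow no further infections from the parent. Let $f(H)$ be the probability that it dies out by time $\ell$ without the root sending an infection to its parent. The root sends these at rate $\lambda$ while it is infected.

\begin{lemma}\label{star}
(i) If the root of $H$ has $D$ children, then
$$
S(H)\le\frac{8D}\lambda\prod_{i=1}^D\frac1{f(H_i')}.
$$
(ii) We always have $1/f(H)\le2(1+\lambda\Delta(H))$. If the root has at most $k$ children, then $1/f(H)\le e^{7k\lambda^2}(1+\lambda\Delta(H))$.
\end{lemma}

\begin{proof}
(i) Consider the stationary process on $H$. At time 0 its restrictions to the $H_i'$ are contained in the configurations we would get if the root had been infected at all negative times. These are independent and have distributions $\pi_{H_i'}$. The process is empty at time $\ell$ if the following independent events occur.
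\begin{itemize}
\item During $[0,1/D]$ the root has a recovery mark and there is no arrow from it to a child.
\item During $[0,\ell]$ there is no arrow from the parent to the root.
\item For each $i$, the larger configuration in $H_i'$, with no further input, dies out by time $\ell$ without sending an infection to the root.
\end{itemize}
Hence
$$
\pi_H(\emptyset)\ge\frac1{2D}e^{-\lambda}e^{-\lambda\ell}\prod_if(H_i')\ge\frac1{8D}\prod_if(H_i'),
$$
and (i) follows from $S(H)\le1/(\lambda\pi_H(\emptyset))$.

(ii) The first claim follows from $f(H)\ge\pi_H(\emptyset)$ and
\beq\label{split}
1+\lambda S(H)\le(1+\lambda+4k\lambda^2)(1+\lambda\Delta(H)).
\eeq
Suppose the root $x$ has at most $k$ children. The balance equation at the state $\{x\}$ gives $\pi_H(\{x\})\ge\lambda\pi_H(\emptyset)/(1+k\lambda)$. From this state, $x$ recovers by time $\ell$ and before sending any arrow with probability at least $(1-\lambda)/(1+(k+1)\lambda)$. Therefore
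$$
f(H)\ge\pi_H(\emptyset)\bigl(1+\lambda-(2k+2)\lambda^2\bigr).
$$
Combining this with \eqref{split} gives $1/f(H)\le(1+(6k+2)\lambda^2)(1+\lambda\Delta(H))$, which proves the second claim.
\end{proof}

We now fix the parameters. With $c_0$ from Lemma \ref{string}, define $s$, $\lambda$, $a$, and $\eta$ by
\beq\label{param}
s=\frac{c_0}{64k},\qquad 8k\lambda^s=1,\qquad a=\frac{c_0\lambda^2}4,\qquad\eta=\frac{ks\lambda^2}3.
\eeq

\begin{lemma}\label{dies}
If $D$ is large and $q\le e^{-aD}$, then at this value of $\lambda$ the process dies out.
\end{lemma}

\begin{proof}
We prove by induction that $E\Delta(T[n])^s\le\eta$. This holds for $n=0$, since $S(T[0])=1$. Assume it for $n$. The subtrees rooted at the children of the root of $T[n+1]$ are independent copies of $T[n]$. Write $\Delta_i$ for their values of $\Delta$. We will use $(x+y)^s\le x^s+y^s$ repeatedly.

Suppose the root has at most $k$ children. Since $(1+\lambda S_0)^k\le S_0\le2$, \eqref{bnns} gives
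$$
\Delta(T[n+1])\le2\Bigl(\prod_i(1+\lambda\Delta_i)-1\Bigr).
$$
Expanding the product, we see that the contribution of this case to $E\Delta(T[n+1])^s$ is at most
$$
2\bigl((1+\lambda^s\eta)^k-1\bigr)\le4k\lambda^s\eta=\eta/2.
$$

Suppose instead that the root has $D$ children. When $D$ is large we have $q\le\eta$, so Lemma \ref{star}(ii) gives
$$
Ef(T[n])^{-s}\le e^{7ks\lambda^2}(1+\eta)+q+\eta\le e^{7ks\lambda^2}(1+3\eta)\le e^{8ks\lambda^2}.
$$
By Lemma \ref{star}(i) and \eqref{param}, the contribution of this case is at most
$$
q\cdot\frac{8D}\lambda e^{8ks\lambda^2D}\le\frac{8D}\lambda e^{-c_0\lambda^2D/8}\le\eta/2
$$
when $D$ is large. This completes the induction.

Given the tree, the expected extinction time of $\xi^0$ on $T[n]$ is at most $S(T[n])\le2+\Delta(T[n])$. By monotone convergence, the expected extinction time on $T$, given $T$, has a finite moment of order $s$. It is therefore finite for almost every $T$.
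\end{proof}

\subsection{Conclusion}

Take $\lambda$ and $a$ from \eqref{param}, and let $e^{-2aD}\le q\le e^{-aD}$. When $D$ is large, the offspring distribution has mean larger than 1, and Lemma \ref{dies} gives $\lambda_1\ge\lambda>0$.

With probability $q^n$ the tree $T[n]$ contains $H_n$. Apply Lemma \ref{string} with infection rate $\lambda'=0.9\lambda$. Since $q\ge e^{-c_0\lambda^2D/2}$, at this rate we have
$$
G_n\ge\frac{\bigl(c_{\lambda'}^2\,e^{0.31c_0\lambda^2D}\bigr)^n}{8(nD+1)^2}.
$$
When $D$ is large this grows exponentially in $n$. Hence $\lambda_G\le0.9\lambda<\lambda_1$, and Theorem \ref{green} gives $\lambda_2=\lambda_1$. \qed

\section*{References}

\frenchspacing

\mn
Bhamidi, S., Nam, D., Nguyen, O., and Sly, A. (2021) Survival and extinction of epidemics on random graphs with general degree. {\it Ann. Probab.} 49, 244--286.

\mn
Chatterjee, S., and Durrett, R. (2009) Contact processes on random graphs with power law degree distributions have critical value 0. {\it Ann. Probab.} 37, 2332--2356.

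\mn
Durrett, R. (1984) Oriented percolation in two dimensions. {\it Ann. Probab.} 12, 999--1040.

\mn
Fernley, J. (2026) The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823.

\mn
Hawkes, J. (1981) Trees generated by a simple branching process. {\it J. London Math. Soc.} 24, 373--384.

\mn
Huang, X. (2019) Exponential growth and continuous phase transitions for the contact process on trees. arXiv:1911.03330.

\mn
Huang, X., and Durrett, R. (2020a) The contact process on random graphs and Galton-Watson trees. {\it ALEA} 17, 159--182.

\mn
Huang, X., and Durrett, R. (2020b) The contact process on periodic trees. {\it Electron. Commun. Probab.} 25. arXiv:1909.10441.

\mn
Jiang, Y., Kassem, R., York, G., Zhao, B., Huang, X., Junge, M., and Durrett, R. (2018) The contact process on periodic trees. arXiv:1808.01863.

\mn
Lalley, S., and Sellke, T. (1998) Limit set of a weakly supercritical contact process on a homogeneous tree. {\it Ann. Probab.} 26, 644--657.

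\mn
Liggett, T.M. (1996) Multiple transition points for the contact process on the binary tree. {\it Ann. Probab.} 24, 1675--1710.

\mn
Liggett, T.M. (1999) {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer.

\mn
Lyons, R. (1990) Random walks and percolation on trees. {\it Ann. Probab.} 18, 931--958.

\mn
Lyons, R., and Pemantle, R. (1992) Random walk in a random environment and first-passage percolation on trees. {\it Ann. Probab.} 20, 125--136.

\mn
Nam, D., Nguyen, O., and Sly, A. (2022) Critical value asymptotics for the contact process on random graphs. {\it Trans. Amer. Math. Soc.} 375. arXiv:1910.13958.

\mn
Nguyen, O., and Sly, A. (2022) Subcritical epidemics on random graphs. Preprint.

\mn
Pemantle, R. (1992) The contact process on trees. {\it Ann. Probab.} 20, 2089--2116.

\mn
Pemantle, R., and Stacey, A.M. (2001) The branching random walk and contact process on Galton-Watson and nonhomogeneous trees. {\it Ann. Probab.} 29, 1563--1590.

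\mn
Salzano, M., and Schonmann, R.H. (1997) The second lowest extremal invariant measure of the contact process. {\it Ann. Probab.} 25, 1846--1871.

\mn
Salzano, M., and Schonmann, R.H. (1998) A new proof that for the contact process on homogeneous trees local survival implies complete convergence. {\it Ann. Probab.} 26, 1251--1258.

\mn
Stacey, A.M. (1996) The existence of an intermediate phase for the contact process on trees. {\it Ann. Probab.} 24, 1711--1726.

\mn
Su, W. (2014) Branching random walks and contact processes on Galton-Watson trees. {\it Electron. J. Probab.} 19. arXiv:1311.3616.

\mn
Zhang, Y. (1996) The complete convergence theorem of the contact process on trees. {\it Ann. Probab.} 24, 1408--1443.

\end{document}
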